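# Optimal Generalized Nearest Neighbor Decoding from Jensen's Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nearest neighbor decoding is optimal for Gaussian channels. On other channels it can be improved by processing the output and scaling the codeword in an output-dependent way. For Gaussian input, Wang and Zhang found the rule of this kind with the largest generalized mutual information, and Kramer later shortened their derivation. This paper gives a simpler proof: one application of Jensen's inequality, to a Gaussian variable having the mean and variance of the posterior. The inequality bounds all rules at once, and its equality case is the optimal rule. The rate of a general rule is never evaluated, and no parameter is optimized. The same argument covers restricted forms of the rule and vector inputs.

## I. Introduction

### A. Background and Motivation

In additive white Gaussian noise, the most likely codeword is the one closest to the received vector. With imperfect channel state information (CSI) or nonlinear hardware this is no longer so, but Euclidean decoding remains attractive for its simplicity [1]. Its performance is commonly measured by the generalized mutual information (GMI), a rate achievable with independent and identically distributed (i.i.d.) codebooks [2], [3].

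The GMI can be raised by scaling the codeword [4] and by processing the output [5]. Wang and Zhang [6] allowed both operations to depend on everything the receiver observes, and solved the resulting optimization problem. Their answer involves only the posterior mean and variance of the input. The decoding metric also sees the posterior only through these two quantities, and we turn this observation into a proof.

### B. Generalized Nearest Neighbor Decoding Rule (GNNDR)

Let $u=(y,v)$ collect the channel output and the receiver CSI. The GNNDR with processing function $g$ and scaling function $f$ is

$$
\widehat m=\arg\min_{m}\sum_{n=1}^N d(x_n(m),u_n),\qquad d(x,u)=|g(u)-f(u)x|^2. \tag{1}
$$

For input $X\sim\mathcal{CN}(0,P)$, define

$$
\mu(u)=\mathbf E[X\mid u],\qquad \omega(u)=\mathbf E\big[|X-\mu(u)|^2\mid u\big]. \tag{2}
$$

The main theorem of [6] states that, if $0<\omega(U)<P$ almost surely, the largest GMI is $\mathbf E[\log(P/\omega(U))]$, and it exhibits a rule attaining this value. We prove both assertions, under the same hypothesis, directly from the definition of the GMI. The results in this paper are known; the contribution is the proof.

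### C. Related Works

The proof in [6] first evaluates the GMI in closed form. It then factors a weight out of $g$ and $f$, and optimizes in turn over the weight, a phase, and a further scalar.

The closest work, and the simplest earlier proof that we know, is Kramer's [7, Sec. I-D]. It studies the reverse channel, obtained by tilting the input density with the metric, in three steps:

1. Complete the square to show that every rule has a Gaussian reverse channel.
2. Minimize the resulting cross-entropy over the Gaussian mean.
3. Minimize over the Gaussian variance.

To obtain the decoder as well as the rate, one must then solve for $(g,f)$ in terms of the optimal mean and variance.

Our proof replaces all three steps by one use of Jensen's inequality, whose equality case also supplies the equations for $(g,f)$. In particular, the reverse channel of a competing rule is never identified. Our starting point is the density $\mathcal{CN}(\mu,\omega)$. That this is the right density, and that its ratio to the input density gives the optimal metric, is already in [7].

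Pang and Zhang [8] derived moment-matching optimality conditions for general inputs, and recovered the Gaussian solution by computing the reverse channel. Liu et al. [9] treated vector inputs and removed the condition $\omega<P$, using spectral majorization and convexity.

Our tools are classical. A change of measure followed by Jensen's inequality is the easy half of the Gibbs, or Donsker–Varadhan, variational principle [10]. In mismatched decoding it is weak duality between the two standard expressions for the GMI [3]. Exchanging a distribution for a Gaussian one inside the mean of a quadratic is the device in the usual proof that Gaussians maximize entropy [11, Thm. 8.6.5].

Section II fixes the model, and Section III proves the theorem. Sections IV and V reuse the proof for restricted forms and for vector inputs. Section VI concludes.

## II. System Model

The channel is memoryless and used without feedback. It has input $X\in\mathbb C$, state $S$, output $Y$, and receiver CSI $V$. The pairs $(S_n,V_n)$ are i.i.d. and independent of the input, and $Y_n$ is drawn given $(X_n,S_n)$. The codebook has $\lceil e^{NR}\rceil$ codewords of length $N$, with i.i.d. $\mathcal{CN}(0,P)$ entries.

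Write $U=(Y,V)$. We use only that the pairs $(X_n,U_n)$ are i.i.d. with $X\sim\mathcal{CN}(0,P)$, so the alphabet of $U$ is arbitrary. The functions $g$ and $f$ are measurable and complex-valued. Logarithms are natural, and ${}^*$ denotes conjugate transposition.

## III. GMI and Optimal GNNDR

### A. GMI of GNNDR

For $\theta<0$, let

$$
Z_\theta(u)=\int_{\mathbb C}\frac{1}{\pi P}\,e^{\theta d(x,u)-|x|^2/P}\,dx,\qquad i_\theta(x,u)=\theta d(x,u)-\log Z_\theta(u). \tag{3}
$$

Note that $0<Z_\theta\le1$. The GMI is [2], [3]

$$
I_{\mathrm{GMI},g,f}=\sup_{\theta<0}\mathbf E[i_\theta(X,U)], \tag{4}
$$

where the supremum runs over those $\theta$ for which the expectation exists in $[-\infty,\infty]$.

This is the quantity maximized in [6]. Indeed, the integral in (3) equals $a^{-1}e^{\theta|g|^2/a}$ with $a=1-\theta P|f|^2$, and substituting this into (4) gives the formula of [6, Prop. 1]. We do not use that formula.

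For completeness we recall the operational meaning of (4), using Shannon's threshold argument [12]. Theorem 1 does not depend on it.

**Proposition 1.** *If $R<I_{\mathrm{GMI},g,f}$, the error probability of rule (1), averaged over the codebook ensemble, tends to zero as $N\to\infty$.*

*Proof:* Choose $\theta<0$ and $R'$ with $R<R'<\mathbf E[i_\theta(X,U)]$. Rule (1) maximizes the score $\sum_n i_\theta(x_n(m),u_n)$. By the law of large numbers, the transmitted codeword scores above $NR'$ with probability tending to one. Any other codeword is independent of $U^N$, so the exponential of its score has mean one. By Markov's inequality and the union bound, some such codeword scores above $NR'$ with probability at most $e^{-N(R'-R)}$. $\square$

### B. GMI-maximizing GNNDR

**Theorem 1** (Wang and Zhang [6, Thm. 1]). *Suppose that $0<\omega(U)<P$ almost surely. Then every pair $(g,f)$ satisfies*

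$$
I_{\mathrm{GMI},g,f}\le \mathbf E\left[\log\frac{P}{\omega(U)}\right], \tag{5}
$$

*and equality holds for*

$$
g=\frac{\mu}{\sqrt{(P-\omega)\omega}},\qquad f=\frac{\sqrt{P-\omega}}{P\sqrt{\omega}}, \tag{6}
$$

*that is, for the rule*

$$
\widehat m=\arg\min_m\sum_{n=1}^N\frac{1}{(P-\omega(u_n))\,\omega(u_n)}\left|\mu(u_n)-\frac{P-\omega(u_n)}{P}\,x_n(m)\right|^2 .
$$

*Proof:* Fix $\theta$, $g$, $f$ and $u$, and suppress the argument $u$. Let $\tilde X\sim\mathcal{CN}(\mu,\omega)$ and

$$
h(x)=\theta|g-fx|^2-\frac{|x|^2}{P}+\frac{|x-\mu|^2}{\omega}.
$$

The integrand in (3) is $(\omega/P)\,e^{h(x)}$ times the density of $\tilde X$. Hence $Z_\theta=(\omega/P)\,\mathbf E[e^{h(\tilde X)}]$, and

$$
i_\theta(x,u)=\log\frac P\omega+\left[\frac{|x|^2}{P}-\frac{|x-\mu|^2}{\omega}\right]+\Big[h(x)-\log\mathbf E\big[e^{h(\tilde X)}\big]\Big]. \tag{7}
$$

At $(X,U)$, the first bracket has mean $1-1=0$. Since $h$ is a linear combination of $1,x,x^*,|x|^2$, its mean depends only on the mean and variance of its argument. So, by Jensen's inequality,

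$$
\mathbf E[h(X)\mid u]=\mathbf E[h(\tilde X)]\le\log\mathbf E\big[e^{h(\tilde X)}\big]. \tag{8}
$$

The second bracket thus has nonpositive conditional mean, which proves (5).

That bracket vanishes when $h$ is constant in $x$, that is, when

$$
-\theta|f|^2=\frac1\omega-\frac1P,\qquad -\theta f^*g=\frac{\mu}{\omega}. \tag{9}
$$

The pair (6) satisfies both equations with $\theta=-P$. $\square$

No integrability assumption is needed. The term $\log(P/\omega)$ is positive and the first bracket is integrable. Therefore, for the pair (6) with $\theta=-P$, the expectation of (7) exists, and the theorem holds even when the right side of (5) is infinite.

The proof also gives uniqueness. Inequality (8) is strict unless $h$ is constant. Hence, when the optimum is finite, a triple $(\theta,g,f)$ attains it only if (9) holds almost surely. These equations determine $(g,f)$ up to a common factor of constant modulus, which does not change rule (1).

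## IV. GNNDR with Restricted Forms

Identity (7) remains valid when $\mu$ and $\omega$ are replaced by any complex number and any positive number, respectively. This lets us treat the restricted forms in [6, Sec. IV] together.

Let $T$ be a function of $U$. Let $\mathcal G$ be a class of processing functions with $\mathbf E[|g(U)|^2\mid T]<\infty$, closed under multiplication by functions of $T$. Suppose that $\hat x\in\mathcal G$ obeys the orthogonality principle

$$
\mathbf E\big[g(U)^*(X-\hat x(U))\mid T\big]=0\qquad\text{for all } g\in\mathcal G, \tag{10}
$$

and put $\varepsilon(T)=\mathbf E[|X-\hat x(U)|^2\mid T]$.

**Proposition 2.** *If $0<\varepsilon(T)<P$ almost surely, the largest GMI over $g\in\mathcal G$ and $f=f(T)$ is $\mathbf E[\log(P/\varepsilon(T))]$. It is attained by (6) with $(\hat x,\varepsilon)$ in place of $(\mu,\omega)$.*

*Proof:* Use (7) with $(\hat x,\varepsilon)$ in place of $(\mu,\omega)$. The first bracket still has mean zero. Expand

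$$
h(x)=h(\hat x)+a|x-\hat x|^2+2\Re\{b^*(x-\hat x)\},
$$

where $a=\theta|f|^2-1/P+1/\varepsilon$ and $b=-\theta f^*(g-f\hat x)-\hat x/P$. By Jensen's inequality, the second bracket is at most

$$
a\big(|X-\hat x|^2-\varepsilon\big)+2\Re\{b^*(X-\hat x)\}.
$$

Since $a$ and $f$ are functions of $T$, (10) shows that this has mean zero given $T$. Attainment follows from (9) as before. $\square$

The three forms in [6] are the following cases.

- **Constant scaling:** $T$ is constant, $\mathcal G$ is not further restricted, and $\hat x=\mu$. The GMI is $\log(P/\mathbf E[\omega(U)])$.
- **CSI-dependent scaling:** $T=V$, $\mathcal G$ is not further restricted, and $\hat x=\mu$. The GMI is $\mathbf E[\log(P/\mathbf E[\omega(U)\mid V])]$.
- **Linear processing:** $T=V$, and $\mathcal G$ consists of the maps $\beta(v)^*y$. Then $\hat x$ is the conditional linear minimum mean-squared error estimate, and $\varepsilon$ is its conditional mean-squared error.

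## V. Case Study: Vector Inputs

We now recover the optimal GMI of [9, Thm. 1] without majorization. Let $X\sim\mathcal{CN}(0,PI_B)$, $g(u)\in\mathbb C^B$ and $f(u)\in\mathbb C^{B\times B}$. Define the GMI per block as in (3) and (4), using the density of $X$. Assume that the conditional covariance $\Sigma(u)$ is positive definite, with eigenvalues $\lambda_k(u)$. These may exceed $P$, so the case $B=1$ removes the condition $\omega<P$ from the scalar problem.

**Proposition 3.** *Let $\varphi(\lambda)=\log(P/\lambda)$ for $\lambda<P$, and $\varphi(\lambda)=1-\lambda/P$ otherwise. Then*

$$
\sup_{g,f}I_{\mathrm{GMI},g,f}=\mathbf E\Big[\sum_{k=1}^B\varphi(\lambda_k(U))\Big].
$$

*Proof:* For $0<c\le P$, form $W$ from $\Sigma$ by replacing each $\lambda_k$ with $w_k=\min\{\lambda_k,c\}$. Take $\tilde X\sim\mathcal{CN}(\mu,W)$. In $h$ and (7), replace $|x-\mu|^2/\omega$ by $(x-\mu)^*W^{-1}(x-\mu)$, and $\log(P/\omega)$ by $\log\det(PW^{-1})$. The terms outside the second bracket then have mean

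$$
J_c=\mathbf E\Big[\sum_k\Big(\log\frac{P}{w_k}+1-\frac{\lambda_k}{w_k}\Big)\Big],
$$

and $J_P$ is the claimed value.

For $c=P$ we have $(W^{-1}-I/P)(\Sigma-W)=0$ and $\Sigma-W\succeq0$. Therefore

$$
\mathbf E[h(X)\mid u]-\mathbf E[h(\tilde X)]=\theta\operatorname{tr}\big(f^*f(\Sigma-W)\big)\le0,
$$

and Jensen's inequality gives $I_{\mathrm{GMI},g,f}\le J_P$.

For $c<P$, the choice $\theta=-1$, $f=(W^{-1}-I/P)^{1/2}$, $g=f^{-1}W^{-1}\mu$ makes $h$ constant, so its GMI is at least $J_c$. The $k$th summands of $J_c$ and $J_P$ differ by at most $\log(P/c)+\lambda_k(1/c-1/P)$, and $\mathbf E[\operatorname{tr}\Sigma]\le BP$. Hence $J_c\to J_P$ as $c\uparrow P$. $\square$

The expression in [9] follows on dividing by $B$ and using $\mathbf E[|\mu|^2+\operatorname{tr}\Sigma]=BP$.

## VI. Conclusion

On average, a GNNDR metric cannot distinguish the posterior from a Gaussian distribution with the same mean and variance. After this exchange, Jensen's inequality gives the optimal GMI, and its equality case gives the optimal decoder. Restricting the decoder or enlarging the input dimension changes only the Gaussian distribution to which the inequality is applied.
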